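\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}

\title{The Exact Price of Anarchy of One-Sided Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every number $n$ of agents, the infimum of the Price of Anarchy over all mechanisms for one-sided matching with unit-sum valuations. It is an explicit rational number $\rho_n=\sqrt n/2+3/4+O(n^{-1/2})$, of which only the order of growth was known. Probabilistic Serial and Random Priority both have Price of Anarchy $\sqrt{n/2}+O(\log n)$, so they miss the optimum by a factor of $\sqrt2$, while a simple ordinal mechanism is optimal up to an additive constant. For unit-range valuations, where the existence of a general lower bound was open, we show that the Price of Anarchy can be arbitrarily close to $1$ under complete information, and is $\Omega(\sqrt n)$ for every mechanism under incomplete information.
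\end{abstract}

\section{Introduction}

In \emph{one-sided matching} \cite{HZ}, $n$ items are distributed among $n$ agents, one item each and without payments. The agents have von Neumann--Morgenstern valuations, and a \emph{mechanism} turns their reports into a lottery over matchings. Since the reports are strategic, we judge a mechanism by its \emph{Price of Anarchy}, the largest ratio between the optimal social welfare and the welfare of an equilibrium. For this to be meaningful the valuations have to be normalized. Unless stated otherwise they are \emph{unit-sum}: nonnegative, with total $1$ for each agent.

Christodoulou, Filos-Ratsikas, Frederiksen, Goldberg, Zhang and Zhang \cite{CFF} proved that every mechanism has Price of Anarchy $\Omega(\sqrt n)$, and that Probabilistic Serial and Random Priority achieve $O(\sqrt n)$. This settles the order of growth, but not the optimal value or whether the two classical mechanisms reach it. We answer both questions.

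\subsection{Our results}

Given $n\ge2$, let $k$ be the unique positive integer with $k^2+k-1\le n\le k^2+3k$. Write $n=km+r$ with $0\le r<k$, and define
\begin{equation}\label{eq:rho}
\delta=\frac{r(k-r)}{m(m+1)},\qquad \rho_n=\frac{n+k(n-1)}{n+k(k-1)+\delta}.
\end{equation}
For $n=2,\dots,7$ the values are $\frac32,\frac53,\frac74,\frac{78}{43},2,\frac{228}{109}$, and $\rho_{k(k+1)}=(k+2)/2$.

\begin{theorem}\label{thm:main}
For every $n\ge2$, the infimum of the pure Price of Anarchy over all mechanisms that always have a pure Nash equilibrium is exactly $\rho_n$. Moreover, $\rho_n=\sqrt n/2+3/4+O(n^{-1/2})$.
\end{theorem}

The upper bound, which is the main work, is in Section~\ref{sec:upper}, and the lower bound is in Section~\ref{sec:lower}. The same sections show that Probabilistic Serial and Random Priority have Price of Anarchy $\sqrt{n/2}+O(\log n)$.

The mechanisms that approach $\rho_n$ use unbounded messages and rely on the agents knowing each other's valuations. Neither feature is needed for the leading term: a mechanism in which each agent claims one item or passes guarantees $\sqrt n/2+3+4/\sqrt n$. In Section~\ref{sec:general} we extend Theorem~\ref{thm:main} to coarse correlated equilibria, and the guarantees of the three simple mechanisms to coarse correlated and Bayes--Nash equilibria.

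Section~\ref{sec:ext} answers two further questions from \cite{CFF}. First, a Price of Anarchy of $O(\sqrt n)$ is compatible with a Price of Stability close to $1$. Second, the general lower bound does \emph{not} extend to exact equilibria under the unit-range normalization, although it does hold there for Bayes--Nash equilibria.

\subsection{Discussion and related work}

The closest work is \cite{CFF}, whose proofs give about $\sqrt n/3$ for the lower bound and about $8\sqrt n$ for Probabilistic Serial \cite{BM}. Our lower bound is their construction with optimized parameters, and our analysis of the simple mechanisms uses their deviations. For Random Priority under truthful play, Filos-Ratsikas et al.\ \cite{FFZ} proved a ratio of $\Theta(\sqrt n)$, and Adamczyk et al.\ \cite{ASZ} proved the upper bound $\sqrt{\mathrm en}$ for unit-range valuations. Our bound $\sqrt{n/2}+O(\log n)$ holds for that normalization too. The counting behind it is of the kind used by Bhalgat et al.\ \cite{BCK} for ordinal welfare.

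Later work has changed the model or the objective. Jiang et al.\ \cite{JNVW} bound the Price of Anarchy of Probabilistic Serial for multi-unit demand agents and many items, and Garg et al.\ \cite{GTV} bound its loss in Nash welfare. We know of no earlier improvement on $\Theta(\sqrt n)$ for the problem studied here. The leading term $\sqrt n/2$ is familiar from the price of proportional fairness \cite{BFT,CDG}, which measures the loss of one allocation rule in the absence of incentives.

We borrow three tools. Lemma~\ref{lem:impl} adapts Maskin's canonical mechanism \cite{Maskin} in the manner of virtual implementation \cite{Matsushima,AS}. The monotonicity in Lemma~\ref{lem:PS} is due to Wang et al.\ \cite{WWZ}. Step~3 of Lemma~\ref{lem:key} uses a mixed-integer rounding inequality \cite{NW}. We prove each in the form we need.

\section{Preliminaries}

Agents and items are both indexed by $[n]=\{1,\dots,n\}$. Let $V$ be the set of probability vectors in $\mathbb R^n$. It serves both as the set of unit-sum valuations and as the set of lotteries over items. We write $e_j$ for the $j$th unit vector, $\one$ for the all-ones vector, and $x^+=\max\{x,0\}$.

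By the Birkhoff--von Neumann theorem, we may describe a lottery over matchings by a doubly stochastic matrix $p$ with rows $p_i$. The matrix with all entries $1/n$ is denoted by $\bar p$. At a valuation profile $u$, agent $i$ has utility $u_i\cdot p_i$, the social welfare is $\SW(u,p)=\sum_iu_i\cdot p_i$, and $\OPT(u)=\max_p\SW(u,p)$.

A mechanism maps each profile $s$ of messages to a doubly stochastic matrix $p^s$. Our lower bounds allow arbitrary message sets. In \cite{CFF} a message is a valuation. Each message set we construct is a Borel subset of a Euclidean space, hence a Borel image of $V$, so our mechanisms can also be written in that form.

\begin{definition}
A profile $s$ is a \emph{pure Nash equilibrium} at $u$ if no agent can raise her utility by changing her own message. The \emph{pure Price of Anarchy} is the supremum of $\OPT(u)/\SW(u,p^s)$ over all such pairs $(u,s)$. A mechanism is \emph{admissible} if it has a pure Nash equilibrium at every $u$.
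\end{definition}

\begin{definition}
A valuation profile $u$ is \emph{compatible} with a valuation profile $\theta$ if for every $i$ there are $\alpha_i\ge0$ and $\beta_i\in\mathbb R$ with $u_i=\alpha_i\theta_i+\beta_i\one$.
\end{definition}

An equilibrium at $\theta$ remains one at every compatible $u$. We will see that this is the only obstacle to efficiency.

\section{Price of Anarchy guarantees}\label{sec:upper}

\subsection{The optimal guarantee}

We first find, for each $\theta$, one lottery that is good for all profiles compatible with $\theta$. We then make it the equilibrium outcome. In the four lemmas of this subsection $n\ge3$, and
\[
R=\rho_n,\qquad c=\frac{R-1}{n},\qquad h(x)=1+c-\frac Rx,\qquad \kappa=\frac{n(1+c)^2}{4R}-nc .
\]
Note that $m\ge k$, so $\delta\le1/4$, and that $0<c<1$. Let $n_1,\dots,n_k$ be the partition of $n$ with $r$ parts equal to $m+1$ and $k-r$ parts equal to $m$. Expanding gives $n\sum_j1/n_j=k^2+\delta$, so \eqref{eq:rho} is equivalent to
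\begin{equation}\label{eq:balanced}
\sum_{j=1}^kh(n_j)=nc .
\end{equation}

\begin{lemma}\label{lem:arith}
\emph{(a)} For a positive integer $\ell$, we have $\ell\,h(n/\ell)\le nc$ unless $\ell=k$ and $r>0$.

\emph{(b)} We have $c\le1/(2\sqrt n+1)$ and $0\le\kappa\le\min\{c,(1-c)^2/4\}$.

\emph{(c)} We have $R=\sqrt n/2+3/4+O(n^{-1/2})$.
\end{lemma}

\begin{proof}
Consider the quadratic
\[
Q(x)=n\bigl(nc-x\,h(n/x)\bigr)=R\bigl(n+x(x-1)\bigr)-n-x(n-1).
\]
It satisfies $Q(k)=-R\delta$ and $\min_{\mathbb R}Q=-n\kappa$.

(a) By convexity it suffices to show $Q(k\pm1)\ge0$. We have $Q(k+1)=R(2k-\delta)-(n-1)$ and $Q(k-1)=(n-1)-R(2k-2+\delta)$, so we need $|(n-1)/R-(2k-1)|\le1-\delta$. Put
\[
E=k+1+\frac1{n-1},\qquad g=\frac{2k-1}{n-1},\qquad t=n-k(k+2)+1 .
\]
The numerator of $\rho_n$ is $(n-1)E$, which gives $(n-1)/R-(2k-1)=(t+\delta-g)/E$. So we must show $|t+\delta-g|+\delta E\le E$.

Suppose $n\ge k(k+1)$. Then $m\ge k+1$ and $0<g\le1$, and
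\[
\delta(E+1)\le\frac{r(k-r)(k+3)}{(k+1)(k+2)}\le\min\{r,k-r\}\le\min\{k-1+t,\;k+1-t\}.
\]
The last step holds because $k-1+t$ and $k+1-t$ are the distances from $n$ to the multiples $k(k+1)$ and $k(k+3)$ of $k$. Hence $|t+\delta-g|+\delta E\le k+1\le E$.

Otherwise $n=k^2+k-1$ with $k\ge2$. Then $t=-k$, $\delta=\frac{k-1}{k(k+1)}$ and $n-1=(k-1)(k+2)$, so
\[
|t+\delta-g|+\delta E-E=\frac{k-1}{k+1}+\frac1{k(k+1)(k+2)}+\frac2{k+2}-1=-\frac{2k-1}{k(k+1)(k+2)}<0 .
\]

(b) Since $Q(k)\le0$, we have $\kappa\ge0$. The identity
\begin{equation}\label{eq:kappa}
4R\kappa/n=(1-c)^2-4nc^2
\end{equation}
then gives $c\le1/(2\sqrt n+1)$. For $y\in[0,1]$, the function $Q(k\pm y)+Ry(1-y)$ is affine in $y$. It equals $-R\delta$ at $0$ and is nonnegative at $1$. Hence $Q(k\pm y)\ge-R(1-y)(y+\delta)\ge-R(1+\delta)^2/4$, and
\[
\kappa\le\frac{(1+\delta)^2}{4}\cdot\frac Rn=\frac{(1+\delta)^2}{4}\Bigl(c+\frac1n\Bigr).
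\]
From $Q(1)\ge0$ we get $R\ge2-1/n\ge5/3$, so $\kappa\le\frac{25}{64}R/n\le(R-1)/n=c$. For $n\in\{3,4\}$ we have $\delta=0$ and $c<0.23$, so $4\kappa<0.57<(1-c)^2$. For $n\ge5$ we have $c<0.19$, so $4\kappa<0.61<(1-c)^2$.

(c) By (b), the left side of \eqref{eq:kappa} is $O(1/n)$. Thus $c=1/(2\sqrt n+1)-O(n^{-3/2})$, and $R=1+nc$ has the stated expansion.
\end{proof}

The next lemma is the core of the argument. Think of $P_{ij}$ as the demand of agent $i$ for item $j$ at prices $z$, where each item has supply $R$. The lemma says that small prices suffice to keep demand within supply. By \eqref{eq:balanced}, it is tight when $n_j$ of the vectors $a_i$ equal $e_j$ for each $j\le k$.

\begin{lemma}\label{lem:key}
Let $a_1,\dots,a_n\in V$, and put $P_{ij}(z)=(a_{ij}+c-a_i\cdot z)^+$. There is $z\in[0,1]^n$ with $\sum_jz_j\le nc$ and $\sum_iP_{ij}(z)\le R$ for every $j$.
\end{lemma}

\begin{proof}
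Let $D_j(z)=\sum_iP_{ij}(z)$. By Brouwer's theorem, the map that replaces each $z_j$ by the point of $[0,1]$ nearest to $z_j+D_j(z)-R$ has a fixed point $z$. If $z_j=1$ then $D_j(z)\le nc<R$, which is impossible at a fixed point. So $D_j(z)\le R$ for all $j$, with equality on $K=\{j:z_j>0\}$.

Suppose for a contradiction that $\sum_jz_j>nc$, and scale $z$ down until its sum is $nc$. No $P_{ij}$ decreases. For $j\in K$, the inequality $R>nc$ shows that some $P_{ij}$ exceeded $c$. For that $i$ we have $a_{ij}>0$, hence $a_i\cdot z>0$, so $P_{ij}$ strictly increases. From now on $z$ is the scaled vector, and
\begin{equation}\label{eq:over}
\sum_{j\in K}z_j=nc,\qquad \sum_iP_{ij}>R\quad\text{for all }j\in K .
\end{equation}

Take weights $\omega_j\ge0$, zero outside $K$, with sum $\Omega>0$. The function $\varphi(a)=\sum_j\omega_j(a_j+c-a\cdot z)^+$ is convex on $V$, so \eqref{eq:over} gives
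\begin{equation}\label{eq:convex}
R\Omega<n\max_l\varphi(e_l),\qquad\text{where}\quad
\varphi(e_l)=\begin{cases}\omega_l(1+c-z_l)&\text{if }z_l\ge c,\\ \omega_l+(c-z_l)\Omega&\text{if }z_l<c.\end{cases}
\end{equation}

\emph{Step 1: $z_j\ge c$ for all $j\in K$.}
Suppose $0<z_j<c$, and take $\omega=z+\kappa e_j$. With $\Gamma=(1+c)^2/4$, we have $\Omega=nc+\kappa=n\Gamma/R$. If $z_l\ge c$, then $\varphi(e_l)=z_l(1+c-z_l)\le\Gamma$. If $z_l<c$, then $\varphi(e_l)\le\kappa+c\max\{1,\Omega\}$. This too is at most $\Gamma$, since Lemma~\ref{lem:arith}(b) gives
\[
\kappa+c\le(1-c)^2/4+c=\Gamma,\qquad \kappa+c\Omega\le\Omega/n+c\Omega=\Gamma .
\]
Now \eqref{eq:convex} says $R\Omega<n\Gamma$, a contradiction.

\emph{Step 2: $|K|=k$ and $r>0$.}
For $j\in K$ put $d_j=1+c-z_j\in(0,1]$ and $\pi_j=R/d_j\ge R$. Then $z_j=h(\pi_j)$ and $0\le P_{ij}\le d_j$. Let $\Pi=\sum_{j\in K}\pi_j$. With the weights $\pi_j$, \eqref{eq:convex} gives $R\Pi<n\max\{R,c\Pi\}$. Since $nc<R$, it follows that $\Pi<n$. As $h$ is concave and increasing,
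\[
nc=\sum_{j\in K}h(\pi_j)<|K|\,h(n/|K|).
\]
By Lemma~\ref{lem:arith}(a), $|K|=k$ and $r>0$; in particular $k\ge2$. Comparing with \eqref{eq:balanced} gives
\begin{equation}\label{eq:recip}
\sum_{j\in K}\frac1{\pi_j}=\sum_{j=1}^k\frac1{n_j}.
\end{equation}
Also $kR\le\Pi<n$, so $ck<1$ and $c(\Pi+k)\le R$.

\emph{Step 3: rounding.}
For $j\in K$ define
\[
X_j=2m+1-\frac{m(m+1)}{\pi_j}=\pi_j+\frac{(\pi_j-m)(m+1-\pi_j)}{\pi_j}.
\]
The map $x\mapsto2m+1-m(m+1)/x$ fixes $m$ and $m+1$, so $\sum_{j\in K}X_j=n$ by \eqref{eq:recip}. Let $B=\{j\in K:m<\pi_j<m+1\}$, and for $P\in[0,d_j]$ put
\[
\chi_j(P)=\begin{cases}\pi_jP/R&\text{if }j\in K\setminus B,\\ \min\{(m+1)P/R,\ 1-m(d_j-P)/R\}&\text{if }j\in B.\end{cases}
\]
We claim that $\sum_i\chi_j(P_{ij})>X_j$ for every $j\in K$. For $j\notin B$, the sum exceeds $\pi_j\ge X_j$. For $j\in B$, let $I$ be the set of agents for which the second expression attains the minimum. Put $b=|I|$, $F=\sum_{i\notin I}P_{ij}\ge0$ and $G=\sum_{i\in I}(d_j-P_{ij})\ge0$. By \eqref{eq:over}, $F-G>R-bd_j$. So for either $\mu\in\{m,m+1\}$,
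\[
\sum_i\chi_j(P_{ij})=b+\frac{(m+1)F-mG}{R}\ge b+\frac{\mu(F-G)}R>b+\mu\Bigl(1-\frac b{\pi_j}\Bigr).
\]
If $b\le m$, take $\mu=m+1$; the right side decreases in $b$ and equals $X_j$ at $b=m$. If $b\ge m+1$, take $\mu=m$; the right side increases in $b$ and equals $X_j$ at $b=m+1$. This proves the claim.

Summing over $j$, we find an agent $i$ with
\begin{equation}\label{eq:agent}
\sum_{j\in K}\chi_j(P_{ij})>1 .
\end{equation}
Let $J=\{j\in K:P_{ij}>0\}$. Since $\chi_j(0)=0$ and $\chi_j\le1$, we have $|J|\ge2$.

\emph{Step 4: a consequence of \eqref{eq:agent}.}
Let $W_j=m+1$ for $j\in B$ and $W_j=\pi_j$ for $j\in K\setminus B$, and let $W=\min_{j\in K}W_j\ge R$. By \eqref{eq:agent}, the affine function $a\mapsto\sum_{j\in J}W_j(a_j+c-a\cdot z)$ exceeds $R$ at $a_i$, hence at some vertex $e_l$. Its value at $e_l$ is
\begin{itemize}
\item at most $c(\Pi+k)\le R$ if $l\notin K$;
\item at most $0$ if $l\in K\setminus J$;
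\item at most $W_ld_l=R$ if $l\in J\setminus B$.
\end{itemize}
So $l\in J\cap B$. As $|J|\ge2$, the value is at most $(m+1)d_l-(1-d_l)W$. This increases with $d_l$, and $d_l<R/m$. Therefore $R<(m+1)R/m-(1-R/m)W$, that is,
\begin{equation}\label{eq:star}
(m-R)W<R .
\end{equation}

\emph{Step 5: the contradiction.}
Suppose $m\ge4$. We have $n\le k(m+1)-1\le m^2+m-1$, so Lemma~\ref{lem:arith}(b) gives $R-1\le n/(2\sqrt n+1)\le m-2$. For $m=4$ the last inequality follows from $19/(2\sqrt{19}+1)<2$, and for $m\ge5$ from $\sqrt n/2<(m+1)/2$. Thus $m-R\ge1$, contradicting \eqref{eq:star}.

If $m\le3$, then $2\le k\le m$ and $r>0$ leave only $n\in\{5,7,11\}$. In each case $r=k-1$, and \eqref{eq:recip} gives
\[
\sum_{j\in K}\frac{(m+1-\pi_j)^2}{\pi_j}=\Pi-n+\frac1m<\frac1m .
\]
Hence every $\pi_j$ exceeds $m$, and $W\ge m+1$. For $n=7$ and $n=11$ we have $m=3$ and $R\in\{\frac{228}{109},\frac{246}{103}\}$. Both values are below $12/5$, so $4(3-R)>R$, again contradicting \eqref{eq:star}.

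Finally let $n=5$, so $k=m=2$, $R=78/43$ and $c=7/43$. Label the items so that $K=J=\{1,2\}$. Both $\pi_j$ exceed $2$, and $1/\pi_1+1/\pi_2=5/6$. Hence $B=K$, $26/43<d_j<39/43$ and $d_1+d_2=65/43$. By \eqref{eq:agent},
\[
2P_{i1}+3P_{i2}-2d_1>0\qquad\text{and}\qquad3P_{i1}+2P_{i2}-2d_2>0 .
\]
View the left sides as affine functions of $a_i$, using $P_{ij}=a_{ij}+c-a_i\cdot z$. Put $A_1=5d_1-2d_2-2$ and $A_2=5d_2-2d_1-2$. The two functions take the values $(-3(1-d_1),A_1)$ at $e_1$ and $(A_2,-3(1-d_2))$ at $e_2$. At the other vertices they equal $5c-2d_j<0$. It follows that
\[
a_{i2}A_2>3a_{i1}(1-d_1)\qquad\text{and}\qquad a_{i1}A_1>3a_{i2}(1-d_2).
\]
So $A_1,A_2>0$ and $A_1A_2>9(1-d_1)(1-d_2)>(12/43)^2$. This is impossible, because $A_1+A_2=23/43$.
\end{proof}

\begin{lemma}\label{lem:lottery}
For every $\theta\in V^n$ there is a doubly stochastic matrix $p$ such that $\OPT(u)\le R\cdot\SW(u,p)$ for all $u\in V^n$ compatible with $\theta$.
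\end{lemma}

\begin{proof}
If $\theta_i$ is constant, let $v_i=\theta_i$. Otherwise let $v_i\in V$ be the positive affine transformation of $\theta_i$ with minimum $0$. Every compatible $u$ has the form $u_i=\lambda_iv_i+(1-\lambda_i)\one/n$ with $\lambda_i\in[0,1]$. For a nonnegative matrix $q$ with row and column sums at most $1$, define
\[
\Phi(p,q)=\sum_{i,j}q_{ij}\bigl(v_{ij}+c-R\,v_i\cdot p_i\bigr).
\]
Let $\sigma$ be an optimal matching for $u$, and let $q_i=\lambda_ie_{\sigma(i)}$. Since $R-1=nc$, we have
\[
\OPT(u)-R\cdot\SW(u,p)=\Phi(p,q)-nc .
\]
So it suffices to find $p$ with $\Phi(p,q)\le nc$ for all $q$. The function $\Phi$ is affine in each argument. By the minimax theorem, we may therefore let $p$ depend on $q$.

Given $q$, write $q_i=\lambda_ia_i$ with $\lambda_i\in[0,1]$ and $a_i\in V$, and take $z$ from Lemma~\ref{lem:key}. The matrix $(P_{ij}(z))$ has column sums at most $R$. Its row sums are at most $\sum_j(a_{ij}+c)=R$. Hence some doubly stochastic $p$ satisfies $Rp_{ij}\ge P_{ij}(z)$ for all $i,j$. Using $\sum_jv_{ij}=1$,
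\[
\Phi(p,q)=\sum_i\lambda_i\sum_jv_{ij}\,(a_{ij}+c-Rp_{ij})\le\sum_i\lambda_i\,a_i\cdot z=\sum_jz_j\sum_iq_{ij}\le nc .\qedhere
\]
\end{proof}

The matrices satisfying Lemma~\ref{lem:lottery} form a compact convex set. Let $p^*(\theta)$ be its element of least Euclidean norm. This map is semialgebraic, hence Borel.

In the next lemma, $\mathcal V$ is either $V$ or the set of \emph{unit-range} valuations, those with minimum $0$ and maximum $1$.

\begin{lemma}\label{lem:impl}
Let $f$ be a Borel map from $\mathcal V^n$ to doubly stochastic matrices with positive entries. There is a mechanism $M_f$ with the following properties at every $u\in\mathcal V^n$.

\emph{(a)} Some pure Nash equilibrium has outcome $f(u)$.

\emph{(b)} Every pure Nash equilibrium has welfare $\SW(u,f(\theta))$ for some $\theta$ with which $u$ is compatible.
\end{lemma}

\begin{proof}
Agent $i$ announces a profile in $\mathcal V^n$, a valuation $w_i\in\mathcal V$ and an integer $\nu_i\ge0$. For $y\in V$, let $E_i(y)$ be the doubly stochastic matrix whose $i$th row is $y$ and whose other rows are $(\one-y)/(n-1)$. Let $L_i(\theta)=\{y\in V:\theta_i\cdot y\le\theta_i\cdot f_i(\theta)\}$. Say that \emph{$i$ faces $\theta$} if all other agents announce the profile $\theta$ and the integer $0$.
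\begin{enumerate}
\item If some $i$ faces some $\theta$, let $y$ be the least-norm maximizer of $w_i\cdot y$ on $L_i(\theta)$. The outcome is $(f(\theta)+\nu_iE_i(y))/(1+\nu_i)$.
\item Otherwise, let $i$ be the first agent with the largest integer, and $j$ the first item maximizing $w_{ij}$. The outcome is $(\bar p+\nu_iE_i(e_j))/(1+\nu_i)$.
\end{enumerate}
The first rule is well defined. Since $n\ge3$, the profile $\theta$ is unique, and if $i$ is not unique then all integers are $0$. Every outcome has positive entries.

Define $b_i(s_{-i})=\max_{y\in L_i(\theta)}u_i\cdot y$ if $i$ faces $\theta$, and $b_i(s_{-i})=\max_ju_{ij}$ if she faces no profile. No message gives her more than $b_i(s_{-i})$. If she announces any fixed profile and $w_i=u_i$, her utility tends to $b_i(s_{-i})$ as $\nu_i\to\infty$. So $s$ is an equilibrium exactly when every agent $i$ gets $b_i(s_{-i})$. This holds when all agents announce $u$ and $0$, which proves (a).

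For (b), take an equilibrium and an agent $i$ with $u_i$ nonconstant. Her lottery has full support, so she gets less than $\max_ju_{ij}$. Hence she faces some $\theta$, which is the same for all such agents. Her lottery maximizes $u_i$ on $L_i(\theta)$, and it is a mixture of points of $L_i(\theta)$ with positive weight on $f_i(\theta)$. So $f_i(\theta)$ is also a maximizer, and her utility is $u_i\cdot f_i(\theta)$.

Since $f_i(\theta)$ has positive entries, every $x$ with $\one\cdot x=0$ and $\theta_i\cdot x\le0$ satisfies $u_i\cdot x\le0$. By Farkas' lemma, $u_i=\alpha_i\theta_i+\beta_i\one$ with $\alpha_i\ge0$. Agents with constant valuations have this form too, and their utility does not depend on the outcome. If all valuations are constant, take $\theta=u$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $n\ge2$ and $\epsilon\in(0,1)$, some admissible mechanism has pure Price of Anarchy at most $\rho_n/(1-\epsilon)$.
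\end{theorem}

\begin{proof}
For $n\ge3$, apply Lemmas~\ref{lem:lottery} and~\ref{lem:impl} with $f=(1-\epsilon)p^*+\epsilon\bar p$.

For $n=2$, let a uniformly random agent have the item she names. Naming her favorite is strictly dominant for an agent with a nonconstant valuation, and it gives her at least $1/2$. If the agents have distinct strict favorites, the outcome is optimal. Otherwise $\OPT(u)\le3/2=\rho_2$, and the welfare is at least $1$.
\end{proof}

\subsection{Three simple mechanisms}

In \emph{Random Priority}, the agents submit strict rankings and are called in uniformly random order, each taking her highest-ranked remaining item. In \emph{Probabilistic Serial}, all agents eat their highest-ranked remaining item at unit speed during $[0,1]$, and $p_{ij}$ is the amount of $j$ eaten by $i$. Both mechanisms are admissible; for the second, see \cite{Aziz}. We analyze them, and a third mechanism, through one lemma.

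\begin{lemma}\label{lem:price}
Let $\eta,\Lambda>0$, and put $\psi(x)=(1-\Lambda x)^++\eta/x$. Suppose that a mechanism admits functions $x_j(s)>0$ such that:
\begin{enumerate}
\item[(i)] every agent, whatever her valuation, has a message that gives her utility at least $\eta$ against all messages of the others;
\item[(ii)] for every agent $i$ and item $j$, there is a message $s_i^j$ such that, for every profile $s$, she gets $j$ with probability at least $x_j(s)$ at $(s_i^j,s_{-i})$;
\item[(iii)] $\sum_j\psi(x_j(s))\le n\Lambda\eta$ for every $s$.
\end{enumerate}
Then its pure Price of Anarchy is at most $\Lambda$.
\end{lemma}

\begin{proof}
For $y\in[0,1]$ and $x>0$,
\begin{equation}\label{eq:point}
U\ge\max\{\eta,yx\}\quad\Longrightarrow\quad y\le\Lambda U-\Lambda\eta+\psi(x).
\end{equation}
Indeed, if $\Lambda x\ge1$, then $\Lambda U=U/x+(\Lambda-1/x)U\ge y+(\Lambda-1/x)\eta$. If $\Lambda x<1$, then $\Lambda U\ge\Lambda xy\ge y-(1-\Lambda x)$, and $\eta/x>\Lambda\eta$.

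At an equilibrium $s$, the utility of agent $i$ is at least $\max\{\eta,u_{ij}x_j(s)\}$ for every $j$. Sum \eqref{eq:point} over the pairs $(i,j)$ of an optimal matching and use (iii).
\end{proof}

Let $t_j=t_j(s)$ be the time at which Probabilistic Serial exhausts item $j$.

\begin{lemma}\label{lem:PS}
Fix a profile $s$, an agent $i$ and an item $j$. Against $s_{-i}$, ranking $j$ first maximizes the share of $j$ that agent $i$ receives, and this share is at least $t_j/(1+t_j)$.
\end{lemma}

\begin{proof}
Run the process without $i$ until everything is eaten, and let $t'_l$ be the resulting exhaustion times. We claim that $t'_l\ge t_l$ for all $l$. If not, choose a violating $l$ with $t'_l$ smallest. At any time before $t'_l$, each item that is gone in the run without $i$ is also gone under $s$. So whoever is eating $l$ in that run is also eating $l$ under $s$. Then $l$ is exhausted under $s$ by time $t'_l$, a contradiction.

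Let $F(t)$ be the amount of $j$ eaten by time $t\le t'_j$ in the run without $i$. Nobody leaves an unfinished item, so $F$ is convex, and $F(t)\le t/t'_j\le t/t_j$. If $i$ ranks $j$ first, the others behave as in the run without her until $j$ is exhausted. Her share $t^*$ therefore solves $t^*+F(t^*)=1$, which gives $t^*\ge t_j/(1+t_j)$.

By the claim, the others eat at least $F(t_j)$ of item $j$ under $s$. So the share $y\le t_j$ of agent $i$ under $s$ satisfies $y+F(y)\le1$, and $y\le t^*$. Since $s_i$ was arbitrary, $t^*$ is the largest possible share.
\end{proof}

\begin{theorem}\label{thm:classical}
The pure Price of Anarchy of Probabilistic Serial and of Random Priority is at most $\sqrt{n/2}+H_n+1$, where $H_n=\sum_{j\le n}1/j$.
\end{theorem}

\begin{proof}
Take $\eta=1/n$ and $\Lambda=\sqrt{n/2}+H_n+1$. A truthful agent gets one of her $\ell$ best items with probability at least $\ell/n$. This is because she eats only such items before time $\ell/n$, or, under Random Priority, obtains one whenever her position is at most $\ell$. So (i) holds. Also
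\begin{equation}\label{eq:sum}
\sum_{j=1}^n\psi\Bigl(\frac j{n+j}\Bigr)\le\sum_{j=1}^n\Bigl(1-\frac{(\Lambda-1)j}{n}\Bigr)^++H_n+1\le\frac n{2(\Lambda-1)}+H_n+1\le\Lambda .
\end{equation}

For Probabilistic Serial, let $x_j=t_j/(1+t_j)$. Lemma~\ref{lem:PS} gives (ii). The $j$th smallest exhaustion time is at least $j/n$ and $\psi$ is decreasing, so \eqref{eq:sum} gives (iii).

For Random Priority, let $\tau_j$ be the random position at which $j$ is taken under $s$, and let $x_j=\EE[\tau_j]/(n+1)$. The $\tau_j$ form a permutation of $[n]$, and $\psi$ is convex and decreasing. Hence $\sum_j\psi(x_j)\le\sum_j\psi(j/(n+1))$, and \eqref{eq:sum} gives (iii).

For (ii), delete $i$ from the order. Let $\tau'$ be the position at which $j$ is then taken, with $\tau'=n$ if it is left over. By ranking $j$ first, agent $i$ gets it exactly when her position is at most $\tau'$. Her position is uniform and independent of $\tau'$, so this event has probability $\alpha=\EE[\tau']/n$. Outside the event, $\tau_j=\tau'$. On the event, $\tau_j\le\tau'+1$: by induction, after each other agent's turn, every item taken in the run without $i$ is also taken under $s$. Thus $\EE[\tau_j]\le\EE[\tau']+\alpha=(n+1)\alpha$.
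\end{proof}

The third mechanism is \emph{Claim-or-Pass}. Each agent either claims one item or passes, and the items are assigned in three stages.
\begin{enumerate}
\item A uniformly random matching is drawn. Each agent who passed keeps her item in it with probability $n/(n+4\sqrt n)$, independently.
\item Each claimed item that is still free goes to a uniformly random claimant.
\item The remaining agents and items are matched in any fixed way.
\end{enumerate}
This is an ordinal mechanism, if a pass is read as a report of complete indifference. It is finite, so it always has mixed equilibria. We do not claim that it always has pure ones; Section~\ref{sec:general} extends the next bound to mixed equilibria.

\begin{theorem}\label{thm:claim}
The pure Price of Anarchy of Claim-or-Pass is at most $\sqrt n/2+3+4/\sqrt n$.
\end{theorem}

\begin{proof}
Take $\eta=1/(n+4\sqrt n)$ and $\Lambda=\sqrt n/2+3+4/\sqrt n$, so that $n\Lambda\eta=\sqrt n/2+1$. Passing gives (i). Suppose that $N_j$ agents claim $j$ under $s$, and let $N=\sum_jN_j$. Each item survives the first stage with probability $\eta(N+4\sqrt n)$. So claiming $j$ gives (ii) with $x_j=\eta(N+4\sqrt n)/(N_j+1)$.

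Put $\beta=(N+2\sqrt n)/(2\sqrt n)$. Since $\Lambda\eta\ge1/(2\sqrt n)$, we have $\Lambda x_j\ge(1+\beta)/(N_j+1)$. Hence $(1-\Lambda x_j)^+\le(N_j-\beta)^+/(N_j+1)\le N_j/(4\beta)$, and
\[
\sum_j\psi(x_j)\le\frac N{4\beta}+\frac{N+n}{N+4\sqrt n}\le\frac{\sqrt n}2\cdot\frac N{N+2\sqrt n}+1+\frac n{N+2\sqrt n}=\frac{\sqrt n}2+1 .\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

Together with Theorem~\ref{thm:upper} and Lemma~\ref{lem:arith}(c), the next result proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Every admissible mechanism has pure Price of Anarchy at least $\rho_n$.
\end{theorem}

\begin{proof}
Split the agents into $k$ groups whose sizes $n_1,\dots,n_k$ are $m$ or $m+1$, and give every member of group $j$ the valuation $e_j$. Fix an equilibrium. In group $j$, select an agent who receives item $j$ with probability at most $1/n_j$.

Now change the valuation of every unselected agent to $\one/n$. The same messages are still an equilibrium. Their welfare is at most $\sum_j1/n_j+(n-k)/n=(k^2+\delta+n-k)/n$, whereas the optimum is $k+(n-k)/n$. The ratio is at least $\rho_n$.
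\end{proof}

Exact indifference is not essential here. The valuations $(1-\epsilon)\one/n+\epsilon e_j$ preserve the equilibrium and give the same ratio as $\epsilon\to0$.

We next show that the leading constant in Theorem~\ref{thm:classical} is the true one.

\begin{theorem}\label{thm:classicallower}
The pure Price of Anarchy of Probabilistic Serial and of Random Priority is at least $\sqrt{n/2}-O(1)$.
\end{theorem}

\begin{proof}
Let $n\ge4$ and $\ell=\lceil\sqrt{2n}\rceil$. Each agent $i\le\ell$ has valuation $e_i$ and ranks item $i$ first. The other $n-\ell$ agents have valuation $\one/n$ and rank the items in the order $1,\dots,n$. This is an equilibrium of both mechanisms, by Lemma~\ref{lem:PS} and the truthfulness of Random Priority.

Under Probabilistic Serial, item $i\le\ell$ is exhausted by time $i/(n-\ell)$. Under Random Priority, agent $i\le\ell$ gets item $i$ only if fewer than $i$ of the indifferent agents precede her. In both cases her utility is at most $i/(n-\ell)$. So the welfare is at most $1+\frac{\ell(\ell+1)}{2(n-\ell)}=2+O(n^{-1/2})$, while the optimum is at least $\ell$.
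\end{proof}

\section{General solution concepts}\label{sec:general}

\begin{definition}
A distribution over message profiles is a \emph{coarse correlated equilibrium} if no agent gains in expectation by switching to a fixed message. When valuations are drawn independently from known distributions, a \emph{Bayes--Nash equilibrium} assigns a mixed message to each valuation of each agent, so that each is a best response to the induced distribution of the others' messages.
\end{definition}

Mixed Nash equilibria are a special case of both notions. The Price of Anarchy is defined as before, with expected welfare and expected optimum.

\begin{theorem}\label{thm:cce}
The infimum of the coarse correlated Price of Anarchy, over mechanisms that always have such an equilibrium, is $\rho_n$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:lower} applies without change, as does the case $n=2$ of Theorem~\ref{thm:upper}. It remains to show that every coarse correlated equilibrium of $M_f$ is concentrated on pure Nash equilibria.

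Let agent $i$ deviate to a fixed profile, $w_i=u_i$ and an integer $\nu_i$, and let $\nu_i\to\infty$. Dominated convergence gives $\EE[u_i\cdot p_i^s]\ge\EE[b_i(s_{-i})]$. Since $u_i\cdot p_i^s\le b_i(s_{-i})$ for every $s$, equality holds almost surely, for all $i$.
\end{proof}

The next argument is in the spirit of smoothness \cite{Roughgarden} and of the extensions in \cite{CFF}.

\begin{theorem}\label{thm:bayes}
The bounds of Theorems~\ref{thm:classical} and~\ref{thm:claim} hold for coarse correlated and Bayes--Nash equilibria.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:price}, let $\bar x_j=\EE[x_j(s)]$ under the ex-ante distribution of the equilibrium messages. By convexity, $\sum_j\psi(\bar x_j)\le n\Lambda\eta$.

Let $U_i(u_i)$ be the expected utility of agent $i$ when her valuation is $u_i$. We claim that $U_i(u_i)\ge\max\{\eta,u_{ij}\bar x_j\}$ for every $j$. For a coarse correlated equilibrium this follows by averaging (i) and (ii). In the Bayesian case, $s_{-i}$ is independent of $(u_i,s_i)$, and (ii) holds for every value of $s_i$. So we may average (ii) over an independent copy of $s_i$, which gives the claim.

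Now sum \eqref{eq:point} over an optimal matching for $u$. This gives $\OPT(u)\le\Lambda\sum_iU_i(u_i)$ for almost every $u$, and we take expectations.
\end{proof}

The proof of Theorem~\ref{thm:lower} also applies to mixed equilibria, which are Bayes--Nash equilibria for degenerate priors. So the optimal Bayesian Price of Anarchy is $\sqrt n/2+O(1)$.

\section{Extensions}\label{sec:ext}

Throughout this section, $n\ge3$ and $\epsilon\in(0,1)$. Let $p^{\mathrm{opt}}(\theta)$ be the permutation matrix of the lexicographically first optimal matching for $\theta$.

\subsection{Price of Stability}

The \emph{Price of Stability} compares the optimum with the best equilibrium at each profile. It is shown in \cite{CFF} to be $\Omega(\sqrt n)$ for mechanisms with a proportionality property, and the authors ask whether a good Price of Anarchy by itself forces a large Price of Stability. A guarantee of the optimal order does not.

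\begin{theorem}
Some admissible mechanism has pure Price of Stability at most $1/(1-\epsilon)$ and pure Price of Anarchy at most $2\rho_n/\epsilon$.
\end{theorem}

\begin{proof}
Use $M_f$ with $f=(1-\epsilon)p^{\mathrm{opt}}+\frac\epsilon2p^*+\frac\epsilon2\bar p$. The first bound follows from Lemma~\ref{lem:impl}(a), and the second from Lemmas~\ref{lem:impl}(b) and~\ref{lem:lottery}.
\end{proof}

\subsection{Unit-range representation}

The proofs of Theorems~\ref{thm:classical}, \ref{thm:claim} and~\ref{thm:bayes} use only that values lie in $[0,1]$ and sum to at least $1$. They therefore hold for unit-range valuations. Whether the general $\Omega(\sqrt n)$ lower bound holds for this normalization was left open in \cite{CFF}. It fails completely.

\begin{theorem}\label{thm:range}
For unit-range valuations, some admissible mechanism has pure and coarse correlated Price of Anarchy at most $1/(1-\epsilon)$.
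\end{theorem}

\begin{proof}
Use $M_f$ with $f=(1-\epsilon)p^{\mathrm{opt}}+\epsilon\bar p$. If $u$ and $\theta$ are unit-range and $u$ is compatible with $\theta$, then $u=\theta$. Apply Lemma~\ref{lem:impl} and the proof of Theorem~\ref{thm:cce}.
\end{proof}

This result needs both complete information and exact best responses, as the last two theorems show. The first is tight up to a constant factor by Theorem~\ref{thm:bayes}.

\begin{theorem}
For $n\ge4$ there are independent priors on unit-range valuations such that, in every Bayes--Nash equilibrium of every mechanism, the expected optimum is at least $\lfloor\sqrt n\rfloor/10$ times the expected welfare.
\end{theorem}

\begin{proof}
Let $\ell=\lfloor\sqrt n\rfloor$, and split the agents into $\ell$ groups of size at least $\ell$. A member of group $j$ has the \emph{high} valuation $e_n+e_j$ with probability $1/\ell$, and the \emph{low} valuation $e_n+e_j/\ell$ otherwise. The expected optimum is at least the expected number of groups with a high agent, which is at least $(1-1/\mathrm e)\ell$.

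Let $U_i^{\mathrm{hi}}$ and $U_i^{\mathrm{lo}}$ be the equilibrium utilities of the two types of agent $i$. The low type can imitate the high type, so $U_i^{\mathrm{lo}}\ge U_i^{\mathrm{hi}}/\ell$. In any matching the low agents get total value at most $2$, so $(1-1/\ell)\sum_iU_i^{\mathrm{lo}}\le2$. The expected welfare is therefore
\[
\sum_i\Bigl[\Bigl(1-\frac1\ell\Bigr)U_i^{\mathrm{lo}}+\frac1\ell U_i^{\mathrm{hi}}\Bigr]\le\Bigl(2-\frac1\ell\Bigr)\sum_iU_i^{\mathrm{lo}}\le\frac{2(2\ell-1)}{\ell-1}\le6 .\qedhere
\]
\end{proof}

In an \emph{$\epsilon$-approximate} equilibrium, no agent can gain more than $\epsilon$ by deviating. For fixed $\epsilon$, the next theorem raises the lower bound $\Omega(n^{1/4})$ of \cite{CFF} to $\Omega(n)$. This order is optimal, since always returning $\bar p$ has ratio at most $n$.

\begin{theorem}
For unit-range valuations, every admissible mechanism has $\epsilon$-approximate Price of Anarchy at least $(1+\epsilon(n-1))/(1+\epsilon)$.
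\end{theorem}

\begin{proof}
Let $s$ be an equilibrium when every agent has valuation $e_n$. By averaging, some permutation $\sigma$ satisfies $\sum_ip^s_{i\sigma(i)}\le1$. Change the valuation of each agent $i$ with $\sigma(i)\ne n$ to $e_n+\epsilon e_{\sigma(i)}$. Then $s$ is an $\epsilon$-approximate equilibrium with welfare at most $1+\epsilon$, while $\sigma$ has welfare $1+\epsilon(n-1)$.
\end{proof}

\section{Conclusion and Future Work}

Under complete information, the unavoidable loss in one-sided matching has a single cause: equilibria cannot detect a rescaling of an agent's valuation. The unit-sum normalization leaves this scale free, and the resulting loss is exactly $\rho_n$. The unit-range normalization fixes the scale, and the loss disappears.

We have not shown that the infimum in Theorem~\ref{thm:main} is attained. For finite mechanisms with mixed equilibria, and for Bayes--Nash equilibria, we determine the optimum only up to an additive constant. It would also be interesting to know whether a truthful mechanism can beat the leading term $\sqrt{n/2}$ of Random Priority.

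\end{document}
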